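\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\title{The census of $3$-manifolds with boundary grows like $(12n/e)^n/(2e\sqrt{\pi n})$.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\pr}{\mathrm{P}}
\newcommand{\ex}{\mathrm{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\step}[1]{\par\medskip\noindent{\bf #1.}}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}
\maketitle
\begin{center}\small
Mathematics Subject Classifications: 05A16, 57K31, 57K32, 60C05, 60F05\\
Keywords: $3$-manifolds, complexity, random gluing, genus, local limit theorem
\end{center}

\begin{abstract}
Let $c_n$ be the number of compact orientable $3$-manifolds with boundary that are irreducible and boundary-irreducible, contain no essential annuli, and have Matveev complexity $n$. By work of Frigerio, Martelli and Petronio, $c_n$ has growth type $n^n$. We show that $c_n\sim(12n/e)^n/(2e\sqrt{\pi n})$. Almost all of these manifolds are hyperbolic with connected geodesic boundary, and the genus of the boundary obeys a local limit theorem with mean $n-\frac12\ln n$ and variance $\frac12\ln n$. The theorem extends to the largest possible genus, where it counts the manifolds of least volume. We also prove that the edge degrees of a random gluing of tetrahedra have a Poisson--Dirichlet limit, which answers a question of Petri and Raimbault.
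\end{abstract}

\section{Introduction and main results}

A standard way to write down a $3$-manifold is to say how it is assembled from tetrahedra \cite{Ma,Th}. Take $n$ labelled oriented tetrahedra, and call their $4n$ faces {\it triangles} and their $6n$ edges {\it slots}. A {\it join} identifies two distinct triangles by one of the three orientation-reversing simplicial maps. A {\it gluing} $T$ is a set of $2n$ joins that uses every triangle, so there are $(4n-1)!!\,9^n$ gluings. Cutting off the vertices turns $T$ into a compact oriented manifold $M(T)$.

The joins sort the slots into classes, the {\it edges} of $T$, and the {\it degree} of an edge is the number of its slots. If $T$ has $K$ edges then $\chi(M(T))=K-n$. Hence the boundary, when connected, has genus $n+1-K$. For instance, two tetrahedra can be glued so that all twelve slots form one edge, and the result is Thurston's hyperbolic manifold with geodesic boundary of genus $2$.

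By a {\it census manifold} we mean a compact, connected, orientable, irreducible and boundary-irreducible $3$-manifold with non-empty boundary and no essential annuli, taken up to homeomorphism. Every compact orientable hyperbolic $3$-manifold with non-empty geodesic boundary is a census manifold. Apart from the ball, the Matveev complexity of a census manifold $M$ is the least $n$ such that $M=M(T)$ for a gluing of $n$ tetrahedra \cite[\S2.2]{Ma}. Let $c_n$ be the number of census manifolds of complexity $n$, and let $c_{n,k}$ count those whose boundary is connected of genus $n+1-k$.

How fast does $c_n$ grow? Frigerio, Martelli and Petronio proved an exponential lower bound in \cite{FMP1}. In \cite{FMP2} they obtained growth type $n^n$, that is, bounds of the form $n^{an}\le c_n\le n^{bn}$. We know of no asymptotic formula in the literature. We prove that
\begin{equation}\label{main}
c_n\sim\frac1{2e\sqrt{\pi n}}\left(\frac{12n}{e}\right)^n .
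\end{equation}
For $n=3$ and $n=4$ the right side is about $139$ and $5045$. The computer census \cite{FMP3} of hyperbolic manifolds with geodesic boundary has $151$ and $5033$ entries.

We also find the asymptotics of $c_{n,k}$ for all $k=O(\ln n)$. In particular, the boundary genus of a uniformly random census manifold of complexity $n$ is asymptotically normal. At the extreme $k=1$ we get
\begin{equation}\label{least}
c_{n,1}\sim\frac1{4\sqrt6\,n}\left(\frac{12n}{e}\right)^n .
\end{equation}
This is the size of the family studied in \cite{FMP1}. By a theorem of Miyamoto \cite{Mi}, that family consists of the compact orientable hyperbolic manifolds of least volume among those with geodesic boundary of genus $n$.

Behind these counts is the uniformly random gluing, introduced by Dunfield and Thurston \cite{DT}. Petri and Raimbault \cite{PR} showed that it has about $\frac12\ln n$ edges on average. With the dual graph conditioned to be simple, they proved that $M(T)$ is hyperbolic with connected boundary with probability tending to $1$. They asked whether the normalized edge degrees have a Poisson--Dirichlet limit, as vertex degrees do for random surfaces \cite{Ga,CP2,BCP}. We show that they do, with parameter $1/2$, and we prove a local limit theorem for the number of edges.

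The main idea comes from the local limit theorem of Chmutov and Pittel \cite{CP1} for the genus of a chord diagram. They write each probability as an explicit function times an integral that hardly depends on the genus. They never evaluate this integral. Its value is recovered by summing over a range which, by a crude estimate, carries nearly all the mass. We apply the same device to a richer variable, since no Harer--Zagier formula is available for tetrahedra. We stop the gluing shortly before its end and record how the free triangles are connected. All reasonable patterns turn out to have nearly the same probability, and summation reveals what it is.

Two other ingredients adapt known methods. The entropy count in Section 3 is of the kind used by Bowen \cite{Bow} and by Backhausz and Szegedy \cite{BS}. Section 4 recovers a gluing from its manifold by a variant of the convex hull construction of Epstein--Penner \cite{EP} and Kojima \cite{Ko}.

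Manifolds with toral boundary form a vanishing fraction of the census. We obtain no asymptotics for their number, or for the number of closed manifolds.

\section{The formula for two matchings}

Let $\Omega$ be the set of the $12n$ sides of the triangles. Let $\rho$ send each side to the next side of its oriented triangle. Let $\alpha$ exchange the two sides that lie on the same slot. A gluing defines a second perfect matching $\beta$ of $\Omega$, which satisfies $\beta\rho=\rho^{-1}\beta$. The edges of $T$ are the cycles of $\alpha\cup\beta$. An edge of degree $d$ consists of $d$ $\alpha$-pairs and $d$ $\beta$-pairs.

For comparison, take a fixed perfect matching and a uniformly random one on $2m$ points. Reveal the random pairs one at a time. When $j$ pairs remain, the next one closes a cycle with probability $1/(2j-1)$, whatever the past. So the number of cycles has the generating function
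\begin{equation}\label{Pi}
\Pi_m(t)=\prod_{j=1}^m\Bigl(1+\frac{t-1}{2j-1}\Bigr)=t\,G(t)\,m^{(t-1)/2}\bigl(1+O(m^{-1})\bigr),
\end{equation}
where
$$
G(t):=\frac{\sqrt\pi}{2\,\Gamma(1+t/2)} .
$$
The estimate follows from Stirling's formula and is uniform for bounded complex $t$. For example, the probability of a single cycle is asymptotic to $\frac12\sqrt{\pi/m}$. The cycle lengths have the Ewens distribution with parameter $1/2$. Divided by $m$ and arranged in decreasing order, they converge in law to the Poisson--Dirichlet distribution $\mathrm{PD}(1/2)$; see \cite{ABT}.

We will extract coefficients in the usual way (cf.\ \cite{Hw}). From now on
$$
\lambda:=\tfrac12\ln(6n).
$$
Suppose that a polynomial $f$ satisfies, uniformly for bounded $t$,
\begin{equation}\label{hyp}
f(t)=t\,G(t)e^{\lambda(t-1)}+O\bigl(\delta\,|t|\,e^{\lambda(|t|-1)}\bigr).
\end{equation}
Then, for $1\le k=O(\lambda)$,
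\begin{equation}\label{coef}
[t^k]f(t)=e^{-\lambda}\frac{\lambda^{k-1}}{(k-1)!}
\left[G\Bigl(\frac{k-1}{\lambda}\Bigr)+O\bigl(\lambda^{-1}+\delta\sqrt k\,\bigr)\right].
\end{equation}
Indeed, Cauchy's integral over $|t|=k/\lambda$ bounds the contribution of the remainder in \eqref{hyp}. For the main term write $G(t)=\sum_i g_it^i$, so that
$$
[t^j]\,G(t)e^{\lambda t}=\frac{\lambda^j}{j!}\sum_ig_i\frac{(j)_i}{\lambda^i},\qquad (j)_i:=j(j-1)\cdots(j-i+1).
$$
It remains to note that $0\le j^i-(j)_i\le i^2j^{i-1}$ and that $G$ is entire.

The matching $\beta$ of a random gluing is far from uniform, because its pairs come in blocks of three. Nevertheless we will see that \eqref{coef} describes $p_{n,k}:=\pr(K=k)$.

\section{Asymptotics of $p_{n,k}$}

Fix constants $b$ and $C$. A {\it seed} is a set $T_0$ of at most $b$ joins on distinct triangles. Let $K_0$ be the number of edges that the seed already closes. For later use we work conditionally on $T\supset T_0$, and all estimates are uniform in $T_0$. Put
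$$
L=(\ln n)^2,\quad r=\lceil n^{1/100}\rceil,\quad m=3r,\quad q=\lceil n^{1/32}\rceil,\quad \eps=n^{-1/100}.
$$

Let $S=2n-|T_0|$. List the $2S$ triangles outside the seed in random order, and choose a random starting side on each. Join the first triangle to the second, the third to the fourth, and so on, always identifying the starting sides.

When $s$ joins remain, $\alpha$ and the known part of $\beta$ form some cycles and $3s$ paths, which we call {\it strands}. The strands match the $6s$ free sides, so they define a cubic multigraph $A_s$ on the $2s$ free triangles. Given the joins made so far, the next one is uniform among the $3s(2s-1)$ possibilities. It deletes two vertices of $A_s$ and concatenates their strands.

The order and the starting sides identify the sides of the last $2r$ triangles with a fixed set $\Sigma=[2r]\times\mathbb Z_3$. Then $A:=A_r$ is a random perfect matching of $\Sigma$, and the last $r$ joins become a fixed matching $\beta_0$. Write
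$$
K=K_0+K'+K'',
$$
where $K''$ is the number of cycles of $A\cup\beta_0$.

\step{A crude estimate} Define the {\it defect} $X(A_s)$ as $3s$ minus the number of adjacent pairs of distinct vertices. Thus $X$ counts loops and surplus parallel strands. It vanishes before any join is made, and one join increases it by at most $3$.

A join of vertices $u,v$ at distance at least $4$ does not increase the defect. There are three cases.
\begin{itemize}
\item If neither vertex has a loop, the new strands connect neighbours of $u$ to neighbours of $v$. They are not loops and are not parallel to old strands. Two of them are parallel only if the corresponding strands at $u$ were.
\item If only $u$ has a loop, that loop disappears. The only new strand that can add to the defect is the one between neighbours of $v$.
\item If both have loops, there is one new strand, and it adds nothing.
\end{itemize}
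At most $21$ other vertices lie within distance $3$ of $u$. So the conditional probabilities of an increase have bounds with sum $\mu=O(\ln n)$, and $j$ increases occur with probability at most $\mu^j/j!$. Hence, for large $n$,
\begin{equation}\label{crude}
\pr\bigl(\max_sX(A_s)>L\bigr)\le e^{-L}.
\end{equation}
The same bound holds for the defect of a uniformly random matching of $\Sigma$. Indeed, when $j$ of its pairs remain to be revealed, the next one adds to the defect with probability at most $6/(2j-1)$.

\step{The first $S-r$ joins} Call a pair of vertices {\it plain} if at most one strand connects them and at most one of them has a loop. Tracing the strands gives the following facts about the three joins of a pair.
\begin{itemize}
\item[(a)] If the pair is plain and non-adjacent, no join closes an edge.
\item[(b)] If the pair is plain and adjacent, one join closes exactly one edge and the other two close none.
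\item[(c)] Suppose both vertices have loops, and consider a join that does not match loop to loop. It closes no edge if the vertices are non-adjacent, and exactly one if they are adjacent. In the latter case we call the pair a {\it dumbbell}.
\end{itemize}
If $X(A_s)\le L$, there are $O(L^2)$ pairs that are not plain, and $3s-O(L)$ plain adjacent pairs. So the number $\xi_s\le3$ of edges closed by the next join satisfies, for bounded $t$,
\begin{equation}\label{onestep}
\ex\bigl[t^{\xi_s}\mid\text{past}\bigr]=1+\frac{t-1}{2s-1}+O\Bigl(\frac{L^2}{s^2}\Bigr).
\end{equation}
Whenever $X(A_s)>L$, replace $\xi_s$ by an independent Bernoulli variable with mean $1/(2s-1)$. Let $K^*$ be the sum of the modified variables over $r<s\le S$. By \eqref{crude}, $\pr(K^*\ne K')\le e^{-L}$, and \eqref{onestep} now holds at every step.

The main term of \eqref{onestep} is at most its value at $|t|$ in modulus, and that value is at least $1/2$. Iterating \eqref{onestep}, first at $|t|$ and then at $t$, gives
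\begin{equation}\label{first}
\ex\,t^{K^*}=(S/r)^{(t-1)/2}+O\bigl(L^2r^{-1}(S/r)^{(|t|-1)/2}\bigr).
\end{equation}

\step{Counting colourings} Our next aim is to show that the three $\beta$-pairs of a typical join occupy independent positions along the edges. We drop the conditioning on $T_0$ for the moment.

Take a palette of $Q$ colours with an involution $a\mapsto\bar a$. Say that $T$ {\it respects} a colouring $\kappa$ of $\Omega$ if $\kappa(\beta h)=\overline{\kappa(h)}$ for all $h$. Associate two laws with $\kappa$.
\begin{itemize}
\item $\nu$ is the law of the colouring of the twelve sides of a random tetrahedron, turned by a random rotation.
\item $\tau$ is the law of $(\kappa(h),\kappa(\rho h),\kappa(\rho^2h))$ for a uniform $h\in\Omega$.
\end{itemize}
Under $\nu$ every face has law $\tau$, and $\tau$ is invariant under cyclic shifts. Let $\tau_1$ be its one-dimensional marginal, and let $H_j$ be the entropy of $j$ of its coordinates. We claim that
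\begin{equation}\label{moment}
\ex\,\#\{\kappa\text{ with law }\nu\text{ respected by }T\}\le(4n+1)^{Q^3}e^{n(H(\nu)-2H_3)} .
\end{equation}

If the tetrahedra are coloured independently according to $\nu$, each such $\kappa$ has probability $e^{-nH(\nu)}$. So there are at most $e^{nH(\nu)}$ of them.

Fix one, and read the colours of the $4n$ triangles in the random order, from the random starting sides. The resulting sequence $(y_1,\dots,y_{4n})$ is uniform on the set $\mathcal Y$ of sequences with prescribed numbers of triples in each cyclic class. Under $\tau^{\otimes4n}$, every member of $\mathcal Y$ has probability $e^{-4nH_3}$, and $\mathcal Y$ corresponds to the most likely vector of class counts. Therefore
$$
|\mathcal Y|\ge(4n+1)^{-Q^3}e^{4nH_3}.
$$
The gluing respects $\kappa$ exactly when $y_{2i}=y_{2i-1}^*$ for all $i$, where $(a_1,a_2,a_3)^*=(\bar a_1,\bar a_3,\bar a_2)$. If this is possible at all, then $\tau(y^*)=\tau(y)$ for all $y$. Such a sequence is determined by its odd terms, which have probability $e^{-2nH_3}$ under $\tau^{\otimes 2n}$. So there are at most $e^{2nH_3}$ such sequences, and \eqref{moment} follows.

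Now use the palette $\{0,\pm1,\dots,\pm q\}$ with $\bar a=-a$. Call $\kappa$ {\it coherent} if all but at most $q$ of the $\alpha$-pairs carry opposite colours. For coherent $\kappa$, Fano's inequality shows that under $\nu$ the colour of a side has entropy at most $\eta=O(q\ln n/n)$ given the colour of its $\alpha$-partner. Revealing the four faces in turn, we get
$$
H(\nu)\le H_3+(\eta+H_3-H_1)+(2\eta+H_3-H_2)+3\eta .
$$
By submodularity $2H_2\ge H_1+H_3$. Together with Pinsker's inequality, this gives
$$
2H_3-H(\nu)+6\eta\ \ge\ H_1+H_2-H_3\ \ge\ \tfrac12(3H_1-H_3)\ \ge\ \tfrac14\|\tau-\tau_1^{\otimes3}\|_1^2 .
$$
(See \cite{CT} for the entropy inequalities used in this paper.)

Call $T$ {\it balanced} if $\|\tau-\tau_1^{\otimes3}\|_1\le n^{-1/4}$ for every coherent colouring that it respects. There are at most $(12n+1)^{Q^{12}}=\exp O(n^{3/8}\ln n)$ possible laws $\nu$. Restoring the conditioning on $T_0$ costs a factor of at most $(12n)^b$. So \eqref{moment} yields
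\begin{equation}\label{bal}
\pr(T\text{ is not balanced})\le e^{-\sqrt n/5}.
\end{equation}

\step{Matchings that close up into one cycle} For a perfect matching $B$ of $\Sigma$ put
$$
P_i(B):=\pr(K'=i,\ A=B).
$$
There are $U:=(2m-1)!!$ such matchings. We first show that $P_i(B)$ is almost the same for all $B$ such that $B\cup\beta_0$ is a single cycle.

Let $T$ be balanced, and let $\gamma$ be an edge of degree $6np$. Choose a starting point and a direction on $\gamma$. Divide its $\beta$-pairs into $q$ consecutive arcs whose sizes differ by at most one. In the $a$-th arc, give colour $a$ to the side through which we enter a $\beta$-pair and colour $-a$ to the other side. Give colour $0$ to all sides outside $\gamma$. This colouring is coherent and respected by $T$. So for all non-zero colours $a_1,a_2,a_3$,
\begin{equation}\label{cell}
\tau(a_1,a_2,a_3)=(p/2q)^3+O(n^{-1/4}).
\end{equation}

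Let $h_1,\dots,h_r$ be the starting sides of the first triangles of the last $r$ joins. Given $T$, this is a uniformly random sequence of sides belonging to distinct joins outside $T_0$. The number of such sequences is $(12n)^r(1+O(r^2/n))$. Call the $m$ sides $\rho^jh_l$ {\it marks}.

Suppose $B\cup\beta_0$ is a single cycle. Then $A=B$ exactly when all marks lie on one edge $\gamma$, and their order along $\gamma$ and their signs agree with one of $2m$ patterns. These patterns come from the $m$ starting points and two directions of the cycle $B\cup\beta_0$.

Fix one pattern, and consider marks with the prescribed signs. For the pattern to occur it is necessary that the arcs of the marks increase weakly in the prescribed order. It is sufficient that they increase strictly, and in that case the joins are automatically distinct. The numbers of such assignments of arcs are $\binom{q+m-1}{m}$ and $\binom qm$, both equal to $(1+O(m^2/q))\,q^m/m!$. Discarding the sides in $T_0$ does not affect \eqref{cell}. Also $m^2/q$ and $rq^3n^{-1/4}$ are $O(\eps)$. Hence, given $T$, the pattern occurs on $\gamma$ with probability
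$$
(1+O(\eps))\frac{p^m}{2^mm!}\quad\text{if }p\ge\tfrac12,\qquad\qquad
O\Bigl(\frac{2^{-m}}{2^mm!}\Bigr)\quad\text{if }p<\tfrac12 .
$$

On the event $A=B$, the condition $K'=i$ means $K=K_0+i+1$, which depends on $T$ only. Sum over the patterns and over the at most $6n$ edges, and average over $T$. Since $U\le2^mm!$, $L=o(m)$ and $m\ln m=o(\sqrt n)$, we obtain with \eqref{bal}
\begin{equation}\label{flat}
P_i(B)=(1+O(\eps))\,I_{n,i}+O(e^{-L}/U).
\end{equation}
Here
$$
I_{n,i}:=\frac{2m}{2^mm!}\,\ex\Bigl[\sum_{\gamma:\,p\ge1/2}p^m;\ T\text{ balanced},\ K=K_0+i+1\Bigr].
$$
We will use only that $I_{n,i}$ does not depend on $B$.

\step{All matchings of small defect} Given the first $S-r$ joins, the order and the starting sides of the last $2r$ triangles are uniform. So $P_i(B)$ is invariant under permuting and rotating the triangles of $\Sigma$. These operations act transitively on the gluings of $\Sigma$. Hence \eqref{flat} holds whenever {\it some} $r$ joins close $B$ up into a single cycle. We show that such joins exist if $X(B)\le L$.

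Suppose first that a vertex $x$ has a loop. Among any three other vertices, there are two that are connected by at most one strand and do not form a dumbbell. By (a)--(c), they have a join that closes no edge. Repeat this until only $x$ and one more vertex remain. These two form a dumbbell, and (c) finishes the construction.

Next suppose that $B$ has no loops, but some vertex $x$ has two distinct non-adjacent neighbours. Join these neighbours so as to create a loop at $x$. By (a) this closes no edge, and we are in the first case.

Otherwise every component of $B$ is a triple strand or a copy of $K_4$. Since $X(B)\le L=o(r)$, there are two copies of $K_4$. Joining a vertex of one to a vertex of the other closes no edge and produces a prism. This puts us in the second case.

\step{Normalization} Sum \eqref{flat} over all $B$ with $X(B)\le L$. By \eqref{crude} and its version for uniform matchings,
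$$
\pr(K'=i)=(1+O(\eps))\,U I_{n,i}+O(e^{-L}).
$$
This determines $I_{n,i}$. Substituting it back into \eqref{flat}, we find that for every set $\mathcal B$ of matchings
\begin{equation}\label{indep}
\pr(K'=i,\ A\in\mathcal B)=(1+O(\eps))\,\pr(K'=i)\,\frac{|\mathcal B|}{U}+O(e^{-L}).
\end{equation}
Classify the matchings by their number of cycles with $\beta_0$. Then \eqref{indep} gives
$$
\pr(K=K_0+k)=(1+O(\eps))\,[t^k]\bigl(\Pi_m(t)\,\ex\,t^{K^*}\bigr)+O(ke^{-L}).
$$
By \eqref{Pi} and \eqref{first}, the polynomial on the right satisfies \eqref{hyp} with $\delta=L^2/r$, because $mS/r=6n+O(1)$. So \eqref{coef} applies. For $k\le C\ln n$ its main term is at least $n^{-O(1)}$, and the error $O(ke^{-L})$ is negligible.

The degrees come from \eqref{indep} as well. Summing over $i$ shows that $A$ is within total variation distance $O(\eps)$ of a uniform matching. So the normalized cycle lengths of $A\cup\beta_0$ converge to $\mathrm{PD}(1/2)$. These lengths are the non-zero numbers $m_\gamma$ of marks on the edges $\gamma$.

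Given $T$, the last $r$ joins are a sample without replacement. Let $p_\gamma$ be the fraction of the $\beta$-pairs outside $T_0$ that lie on $\gamma$. Then $m_\gamma/m$ has mean $p_\gamma$ and variance at most $p_\gamma/r$, so
$$
\ex\sum_\gamma(m_\gamma/m-p_\gamma)^2\le1/r .
$$
Finally $p_\gamma=\deg\gamma/(6n)+O(1/n)$, and sorting does not increase $\ell^2$ distances. This completes the proof of our first theorem.

\begin{Theorem}\label{llt}
Let $T$ be a uniformly random gluing of $n$ tetrahedra, and let $\lambda=\frac12\ln(6n)$. For fixed $b$ and $C$, uniformly over seeds $T_0$ and $1\le k\le C\ln n$,
$$
\pr(K=K_0+k\mid T\supset T_0)=\bigl(1+O(\lambda^{-1})\bigr)\,e^{-\lambda}\frac{\lambda^{k-1}}{(k-1)!}\,G\Bigl(\frac{k-1}{\lambda}\Bigr).
$$
The empty seed gives the asymptotics of $p_{n,k}$. Moreover, uniformly over seeds, the edge degrees divided by $6n$ and arranged in decreasing order converge in law to $\mathrm{PD}(1/2)$.
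\end{Theorem}

The Poisson--Dirichlet limit persists when the dual graph is conditioned to be simple, as in \cite{PR}. To see this, condition on the normalized degrees lying in a continuity set of positive $\mathrm{PD}(1/2)$ measure. By the theorem, this changes the probability of each seed by a factor $1+o(1)$. So the factorial moments of the numbers of loops and double edges keep their Poisson limits \cite{Bol}, and the probability of simplicity keeps its positive limit. Bayes' formula gives the claim.

\section{Recovering a gluing from its manifold}

Call $T$ {\it $D$-generic} if no tetrahedron has two slots on edges of degree at most $D$. Let $T$ be connected and $D$-generic, with $D\ge5$ and all degrees at least $4$. Around each edge of degree $4$ there are four distinct tetrahedra, and they form an octahedron. Let $T^\flat$ be the complex obtained by making each of these octahedra a single cell. We will show that $M(T)$ determines $T^\flat$ when $D$ is large.

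\step{The hyperbolic structure} When all degrees are at least $10$, a geometric realization is provided by \cite{FGH}. We must allow degree $4$, and we need to know the shapes, so we argue directly.

We use the standard description of truncated hyperbolic tetrahedra \cite{FP,LY}. Take numbers $x_{ij}>1$, $1\le i<j\le4$. Suppose that the symmetric matrix $J$ with diagonal entries $1$ and off-diagon entries $-x_{ij}$ has signature $(3,1)$. Then $J$ is the Gram matrix of a basis $v_1,\dots,v_4$ of the Minkowski space $\mathbb R^{3,1}$. The points $y\in\mathbb H^3$ in the cone spanned by the $v_i$ with $\langle y,v_i\rangle\le0$ for all $i$ form a truncated tetrahedron. Its internal edges have lengths $\operatorname{arccosh}x_{ij}$. The dihedral angle $\omega$ at the edge $12$ satisfies
\begin{gather*}
\cos\omega=\frac{x_{13}x_{14}+x_{23}x_{24}+x_{12}(x_{13}x_{24}+x_{14}x_{23})-(x_{12}^2-1)x_{34}}{\sqrt{\Delta_3\Delta_4}},\\
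\sin^2\omega=\frac{(x_{12}^2-1)|\det J|}{\Delta_3\Delta_4},\qquad
\Delta_j:=2x_{12}x_{1j}x_{2j}+x_{12}^2+x_{1j}^2+x_{2j}^2-1 .
\end{gather*}
Suppose we assign lengths to the edges of $T$ so that the angles around each edge add up to $2\pi$. Then the truncated tetrahedra fit together into a hyperbolic structure on $M(T)$ with geodesic boundary.

If $x_{12}=x\ge1$ and the other five parameters equal $1$, then $J$ has signature $(3,1)$ and
\begin{equation}\label{angle}
\cos\omega=\frac{3-x}{1+x}.
\end{equation}
Fix a small $\delta>0$. In the rest of this section $o(1)$ refers to $\delta\to0$. Let the parameter $x_\gamma$ of an edge $\gamma$ range over $[1,4]$ if $\deg\gamma\le D$, and over $[1,1+\delta]$ otherwise. By genericity, every tetrahedron has five parameters within $\delta$ of $1$. So all the matrices $J$ have signature $(3,1)$, and the angles are continuous on this box.

If $x_\gamma=1$, all angles at $\gamma$ vanish. If $\deg\gamma\le D$ and $x_\gamma=4$, they exceed $\pi/2$ by \eqref{angle}, so their sum exceeds $2\pi$. If $\deg\gamma>D$ and $x_\gamma=1+\delta$, each angle is at least some $c(\delta)>0$. Their sum then exceeds $2\pi$, provided $D\ge2\pi/c(\delta)$. By the Poincar\'e--Miranda theorem, there is a point of the box at which every angle sum is $2\pi$. At this point all $x_\gamma>1$, so we have a hyperbolic structure.

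For $\deg\gamma\le D$, every angle at $\gamma$ is within $o(1)$ of the value given by \eqref{angle}. Consequently $x_\gamma=3+o(1)$ if $\deg\gamma=4$, and $x_\gamma\le2.1$ if $\deg\gamma\ge5$.

\step{The cells} The universal cover $\widetilde M$ of $M(T)$ is a convex subset of $\mathbb H^3$ bounded by disjoint planes. Let $\mathcal V$ be the set of their outward unit normals. Distinct $v,w\in\mathcal V$ satisfy
\begin{equation}\label{apart}
\langle v,w\rangle\le-1 .
\end{equation}
Each lifted cell of $T^\flat$ has a set $V\subset\mathcal V$ of four or six vertices. We construct a linear function $\phi_V$ such that
\begin{equation}\label{func}
\phi_V(v)=1+o(1)\quad(v\in V),\qquad \phi_V(w)\ge1.4\quad(w\in\mathcal V\setminus V).
\end{equation}

For a tetrahedron, number the vertices so that $x=x_{12}\le2.1$ and the other five parameters are $1+o(1)$. Put
$$
\phi_V(w)=-\Bigl\langle w,\ \frac{v_1+v_2}{2}+\frac{3-x}{4}(v_3+v_4)\Bigr\rangle .
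$$
The first half of \eqref{func} is a direct computation. For $w\notin V$, \eqref{apart} gives $\phi_V(w)\ge1+(3-x)/2\ge1.45$.

For an octahedron, the four tetrahedra have parameters $3+o(1)$ on the diagonal and $1+o(1)$ elsewhere. So in a suitable orthonormal frame $e_0,\dots,e_3$, with $e_0$ timelike, the vertices are $e_0\pm\sqrt2\,e_i+o(1)$, $i=1,2,3$. Put $\phi_V(w)=-\langle w,e_0\rangle$. Let $w=ae_0+\sum_iy_ie_i$ belong to $\mathcal V\setminus V$, so that $\sum_i y_i^2=1+a^2$. By \eqref{apart},
$$
\sqrt2\,|y_i|\le a-1+o(1+|a|),\qquad i=1,2,3 .
$$
Hence $a\ge1-o(1)$. If $a\le2$, squaring and adding gives $4-o(1)\le2(1+a^2)\le3+o(1)$, which is absurd. So $\phi_V(w)=a>2$.

In both cases the cell is the part of $\widetilde M$ inside the cone spanned by $V$. For an octahedron this holds because a small perturbation of a convex octahedron is convex.

Now let $T'$ be another gluing with the same properties, with $M(T')$ homeomorphic to $M(T)$. By Mostow rigidity applied to the doubles, the two manifolds are isometric, and we identify them. Let $V'$ be the vertex set of a lifted cell of $T'^{\,\flat}$, and put $y=\sum_{v\in V'}v$. By \eqref{apart}, $\langle y,w\rangle<0$ for all $w\in\mathcal V$, and a positive multiple of $y$ lies in $\widetilde M$. Hence
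$$
y=\sum_{v\in V}a_vv,\qquad a_v\ge0,
$$
for the vertex set $V$ of some lifted cell of $T^\flat$.

Applying $\phi_{V'}$ gives $\sum_v a_v\le|V'|+o(1)$. Therefore $\phi_V(y)\le|V'|+o(1)$, and \eqref{func} forces $V'\subset V$. Any four vertices of an octahedron include an opposite pair, with product $-3+o(1)$, whereas the products in a tetrahedral cell are at least $-2.1$. So $V'=V$. By symmetry the two decompositions coincide. Fixing $\delta$ small enough, and then $D$, we arrive at the following statement.

\begin{Proposition}\label{rigid}
There is a constant $D\ge5$ with the following property. If $T$ is a connected $D$-generic gluing with all degrees at least $4$, then $M(T)$ is hyperbolic with geodesic boundary, and its homeomorphism type determines $T^\flat$ up to isomorphism.
\end{Proposition}

\section{Asymptotics of $c_n$ and $c_{n,k}$}

We treat both counts at once. For $c_n$, let $\mathcal E$ be the sure event and $\theta=1$. For $c_{n,k}$ with $k\le C\ln n$, let $\mathcal E=\{K=k\}$; passing to a subsequence, we may assume that $k/\lambda\to\theta$. In both cases $\pr(\mathcal E)\ge n^{-O(1)}$. Theorem \ref{llt} and Bayes' formula give, uniformly over seeds,
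\begin{equation}\label{seed}
\pr(T\supset T_0\mid\mathcal E)=\bigl(\theta^{K_0}+o(1)\bigr)\,\pr(T\supset T_0),
\end{equation}
with $0^0=1$. (If $k\le K_0$ the left side is $0$, since the last join always closes an edge.)

\step{Edges of small degree} Call a seed {\it dense} if it has more joins than the number of tetrahedra it touches. A given seed with $j$ joins occurs with probability $(1+o(1))(12n)^{-j}$. So by \eqref{seed}, given $\mathcal E$, the expected number of dense seeds of bounded size in $T$ is $O(1/n)$.

Suppose two slots of one tetrahedron lie on edges of degree at most $2D$. The joins crossed by these edges use at least three triangles of this tetrahedron, and at least two triangles of every other tetrahedron they touch. So they form a dense seed. Thus, given $\mathcal E$, the gluing is $2D$-generic with probability tending to $1$.

Let $Z_j$ count the edges of degree $j$ that pass through $j$ distinct tetrahedra. There are $(n)_j12^j/(2j)$ possible such edges. Each is produced by a seed of $j$ joins that closes no other edge. In the joint factorial moments of $Z_1,\dots,Z_4$, overlapping collections form dense seeds and contribute $O(1/n)$. By \eqref{seed}, given $\mathcal E$ the $Z_j$ converge to independent Poisson variables with means $\theta/(2j)$. In particular,
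\begin{equation}\label{const}
\ex\bigl[3^{-Z_4};\ Z_1=Z_2=Z_3=0\mid\mathcal E\bigr]\to
\exp\Bigl[-\theta\Bigl(\frac12+\frac14+\frac16+\frac18\cdot\frac23\Bigr)\Bigr]=e^{-\theta}.
\end{equation}

\step{The boundary} If the boundary is disconnected, some component consists of $j\le2n$ of the $4n$ corners of the tetrahedra. For bounded $j$ this produces a dense seed, since each of these corners lies on three triangles.

For larger $j$, label these corners $1$ and all others $0$. Colour each side by the ordered pair of labels at its ends, and let the involution reverse the pair. Then $T$ respects this colouring, and $Q=4$. Each corner lies on three of the four faces, so Han's inequality gives $H(\nu)\le\frac43H_3$. Also $H_3\ge\frac{j}{4n}\ln\frac{4n}{j}$. By \eqref{moment}, such a component exists with probability at most
$$
n^{O(1)}\exp\Bigl(-\frac j6\ln\frac{4n}{j}\Bigr).
$$
For a large constant $j_0$, the sum of these bounds over $j_0\le j\le2n$ is $o(\pr(\mathcal E))$. So, given $\mathcal E$, the boundary is connected with probability tending to $1$, and then so is $T$.

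\step{Symmetries} We bound the number of connected gluings for which $T$ has a non-trivial automorphism, or $T^\flat$ is defined, has at most $\sqrt n$ octahedra and has a non-trivial automorphism. The tetrahedra inside the octahedra, and the joins touching them, can be specified in $n^{O(\sqrt n)}$ ways.

Take an automorphism of prime order $\ell$. Suppose that it maps $f$ tetrahedra and $f'$ triangles to themselves. By connectedness it fixes no cell pointwise, so $f'\le2f$. Its action on the tetrahedra can be chosen in at most $e^{O(n)}n^{(n-f)(1-1/\ell)}$ ways. Fixed triangles are joined to fixed triangles, and the other joins come in orbits. So the invariant joins can be chosen in at most $e^{O(n)}n^{f'/2+(4n-f')/(2\ell)}$ ways. The total exponent of $n$ is
$$
n\Bigl(1+\frac1\ell\Bigr)+\Bigl(1-\frac1\ell\Bigr)\Bigl(\frac{f'}2-f\Bigr)\le\frac{3n}2 .
$$
Hence there are at most $n^{(3/2+o(1))n}$ such gluings, out of $n^{(2+o(1))n}$.

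An isomorphism class of connected gluings has $2\cdot12^nn!/|\mathrm{Aut}\,T|$ members, where the factor $2$ accounts for reversing all orientations. Moreover $|\mathrm{Aut}\,T|\le24n$. So, for any isomorphism-invariant set $\mathcal Q$ of connected gluings,
\begin{equation}\label{classes}
\#\{\text{classes in }\mathcal Q\}=W_n\,\pr(\mathcal Q)+O\bigl(n^{(1/2+o(1))n}\bigr),
\end{equation}
where
$$
W_n:=\frac{(4n-1)!!\,9^n}{2\cdot12^n\,n!}\sim\frac1{2\sqrt{\pi n}}\Bigl(\frac{12n}e\Bigr)^n .
$$

\step{The count} Let $\mathcal Q$ be the set of connected gluings in $\mathcal E$ with $Z_1=Z_2=Z_3=0$. Call $T\in\mathcal Q$ {\it regular} if it is $2D$-generic, its boundary is connected, $Z_4\le\sqrt n$, and $T^\flat$ has no non-trivial automorphism. By the preceding estimates, only $o(W_n\pr(\mathcal E))$ classes in $\mathcal Q$ are not regular.

Let $\mathcal F$ be the set of isomorphism classes of the complexes $T^\flat$ with $T$ regular. A member of $\mathcal F$ with $z$ octahedra can be subdivided in $3^z$ ways, by choosing a diagonal in each octahedron. A change of diagonals affects only edges of degree greater than $2D$, and it lowers their degrees by a factor of at most $2$. So every subdivision belongs to $\mathcal Q$, is $D$-generic, and has the chosen diagonals as its only edges of degree $4$.

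An isomorphism between two subdivisions therefore induces an isomorphism of the underlying complexes. Since these complexes have no symmetries, all the subdivisions are pairwise non-isomorphic. Thus $|\mathcal F|$ is the sum of $3^{-Z_4}$ over a set of classes in $\mathcal Q$ that includes all regular ones. By \eqref{const} and \eqref{classes},
\begin{equation}\label{F}
|\mathcal F|=\bigl(e^{-\theta}+o(1)\bigr)W_n\,\pr(\mathcal E).
\end{equation}
By Proposition \ref{rigid}, the members of $\mathcal F$ give pairwise non-homeomorphic hyperbolic manifolds with connected geodesic boundary. We compare these with the manifolds that we want to count.

Matveev proved that a special spine can be replaced by a spine with fewer vertices if the boundary curve of one of its $2$-cells passes through at most three vertices, and through each only once \cite[\S2.3]{Ma}. In dual terms, a minimal gluing of a census manifold has $Z_1=Z_2=Z_3=0$. So every manifold being counted comes from a class in $\mathcal Q$. All but $o(W_n\pr(\mathcal E))$ of them therefore come from $\mathcal F$.

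Conversely, a manifold from $\mathcal F$ is counted unless its complexity is smaller than $n$. Note that $W_n/W_{n-1}\sim12n$. By \eqref{classes}, there are only $O(W_n/n)$ census manifolds of smaller complexity, which settles the case of $c_n$.

In the case of $c_{n,k}$, a manifold from $\mathcal F$ has Euler characteristic $k-n$. If its complexity is $n-j$, then it has a gluing with $n-j$ tetrahedra and $k-j$ edges, so $j<k$. Theorem \ref{llt} gives $p_{n-j,k-j}\le C_1^{\,j}\,p_{n,k}$ for a constant $C_1$. By \eqref{classes}, the number of such manifolds is at most
$$
\sum_{1\le j<k}W_{n-j}\,p_{n-j,k-j}+O\bigl(n^{(1/2+o(1))n}\bigr)=O\bigl(W_n\,p_{n,k}/n\bigr).
$$
So both $c_n$ and $c_{n,k}$ are given by \eqref{F}, and we have the main result.

\begin{Theorem}\label{census}
As $n\to\infty$,
$$
c_n\sim\frac1{2e\sqrt{\pi n}}\left(\frac{12n}{e}\right)^n ,
$$
and all but $o(c_n)$ of the census manifolds of complexity $n$ are hyperbolic with connected geodesic boundary. With $\lambda=\frac12\ln(6n)$ and any fixed $C$, uniformly for $1\le k\le C\ln n$,
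$$
\frac{c_{n,k}}{c_n}\sim e^{1-k/\lambda}\cdot e^{-\lambda}\frac{\lambda^{k-1}}{(k-1)!}\cdot
\frac{\sqrt\pi}{2\,\Gamma\bigl(1+\frac{k-1}{2\lambda}\bigr)} .
$$
The case $k=1$ is \eqref{least}. For $|k-\lambda|=o(\lambda^{2/3})$ the right side is asymptotic to $(2\pi\lambda)^{-1/2}e^{-(k-\lambda)^2/(2\lambda)}$. Consequently, the boundary genus of a uniformly random census manifold of complexity $n$ is asymptotically normal, with mean $n-\frac12\ln n$ and variance $\frac12\ln n$.
\end{Theorem}

\begin{thebibliography}{99}\small
\bibitem{ABT} R. Arratia, A. D. Barbour and S. Tavar\'e, {\it Logarithmic Combinatorial Structures: a Probabilistic Approach}, European Mathematical Society, 2003.
\bibitem{BS} \'A. Backhausz and B. Szegedy, On large-girth regular graphs and random processes on trees, {\it Random Structures Algorithms} 53 (2018).
\bibitem{Bol} B. Bollob\'as, A probabilistic proof of an asymptotic formula for the number of labelled regular graphs, {\it European J. Combin.} 1 (1980).
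\bibitem{Bow} L. Bowen, The ergodic theory of free group actions: entropy and the $f$-invariant, {\it Groups Geom. Dyn.} 4 (2010).
\bibitem{BCP} T. Budzinski, N. Curien and B. Petri, Universality for random surfaces in unconstrained genus, {\it Electron. J. Combin.} 26 (2019).
\bibitem{CP1} S. Chmutov and B. Pittel, The genus of a random chord diagram is asymptotically normal, {\it J. Combin. Theory Ser. A} 120 (2013).
\bibitem{CP2} S. Chmutov and B. Pittel, On a surface formed by randomly gluing together polygonal discs, {\it Adv. in Appl. Math.} 73 (2016).
\bibitem{CT} T. M. Cover and J. A. Thomas, {\it Elements of Information Theory}, 2nd ed., Wiley, 2006.
\bibitem{DT} N. M. Dunfield and W. P. Thurston, Finite covers of random $3$-manifolds, {\it Invent. Math.} 166 (2006).
\bibitem{EP} D. B. A. Epstein and R. C. Penner, Euclidean decompositions of noncompact hyperbolic manifolds, {\it J. Differential Geom.} 27 (1988).
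\bibitem{FGH} K. Feng, H. Ge and B. Hua, Combinatorial Ricci flows and the hyperbolization of a class of compact $3$-manifolds, {\it Geom. Topol.} 26 (2022).
\bibitem{FMP1} R. Frigerio, B. Martelli and C. Petronio, Complexity and Heegaard genus of an infinite class of compact $3$-manifolds, {\it Pacific J. Math.} 210 (2003).
\bibitem{FMP2} R. Frigerio, B. Martelli and C. Petronio, Dehn filling of cusped hyperbolic $3$-manifolds with geodesic boundary, {\it J. Differential Geom.} 64 (2003).
\bibitem{FMP3} R. Frigerio, B. Martelli and C. Petronio, Small hyperbolic $3$-manifolds with geodesic boundary, {\it Experiment. Math.} 13 (2004).
\bibitem{FP} R. Frigerio and C. Petronio, Construction and recognition of hyperbolic $3$-manifolds with geodesic boundary, {\it Trans. Amer. Math. Soc.} 356 (2004).
\bibitem{Ga} A. Gamburd, Poisson--Dirichlet distribution for random Belyi surfaces, {\it Ann. Probab.} 34 (2006).
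\bibitem{Hw} H.-K. Hwang, Asymptotic expansions for the Stirling numbers of the first kind, {\it J. Combin. Theory Ser. A} 71 (1995).
\bibitem{Ko} S. Kojima, Polyhedral decomposition of hyperbolic $3$-manifolds with totally geodesic boundary, {\it Adv. Stud. Pure Math.} 20 (1992).
\bibitem{LY} F. Luo and T. Yang, Volume and rigidity of hyperbolic polyhedral $3$-manifolds, {\it J. Topol.} 11 (2018).
\bibitem{Ma} S. Matveev, {\it Algorithmic Topology and Classification of $3$-Manifolds}, 2nd ed., Springer, 2007.
\bibitem{Mi} Y. Miyamoto, Volumes of hyperbolic manifolds with geodesic boundary, {\it Topology} 33 (1994).
\bibitem{PR} B. Petri and J. Raimbault, A model for random three-manifolds, {\it Comment. Math. Helv.} 97 (2022).
\bibitem{Th} W. P. Thurston, {\it Three-Dimensional Geometry and Topology}, Vol. 1, Princeton University Press, 1997.
\end{thebibliography}

\end{document}
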